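\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\term}[1]{{\bf #1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\s}{\Sigma}
\newcommand{\om}{\Omega}
\newcommand{\twdl}{\widetilde}
\newcommand{\copies}[1]{{\textstyle\bigvee_1^{#1}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\map}{map}

\begin{document}

\title[From spheres to the Sullivan conjecture]
{A Short Route from Spheres to the Sullivan Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

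\begin{abstract}
We simplify the proof of Strom's criterion for the contractibility of
$\map_*(X,K)$ for all $K$ of finite spherical cone length, which contains
the Sullivan conjecture. The argument needs no division functors,
Massey--Peterson towers, phantom maps or higher Blakers--Massey theorem.
\end{abstract}

\maketitle

\section*{Introduction}

The Sullivan conjecture, a theorem of Miller \cite{Miller}, says that
$\map_*(B\ZZ/p,K)$ is weakly contractible when $K$ is finite-dimensional.
Lannes \cite{Lannes} extended it by means of the functor $T$, and Burklund
and Subramanian \cite{BS} have recently deduced its nilpotent case from
the Segal conjecture. Strom \cite{Strom11} took as his starting point the
easier case of odd spheres \cite{MillerMP}, and obtained a theorem about
a general source $X$. Our aim is a simpler proof of that theorem.

\begin{thm}[Strom]\label{thm:main}
Suppose $X$ is a finite-type CW complex with
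$\twdl H^*(X;\ZZ[\frac1p])=0$, and put $H=\twdl H^*(X;\FF_p)$. Then
$(1)\Rightarrow(2)\Rightarrow(3)$ below, and $(3)$--$(7)$ are equivalent.
\begin{enumerate}
\item The unstable module $H$ is reduced, and $H\otimes J(n)$ is injective
in $\U$ for each $n\geq0$.
\item $\Ext_\U^s(\s^{2m+1}\FF_p,\s^{s+t}H)=0$ whenever $m,s,t\geq0$.
\item $\map_*(X,S^{2m+1})\sim*$ once $m$ is large enough.
\item $\map_*(X,K)\sim*$ whenever $K$ is a simply-connected finite complex.
\item $\map_*(X,\bigvee_{i=1}^\infty S^{n_i})\sim*$ whenever all $n_i>1$.
\item $\map_*(X,K)\sim*$ whenever $K$ is a simply-connected CW complex of
finite dimension.
\item $\map_*(X,K)\sim*$ whenever $K$ is a simply-connected CW complex
with $\cl_\W(K)<\infty$.
\end{enumerate}
If no nontrivial quotient of $\pi_1(X)$ is perfect, the same holds without
the requirement that the targets be simply-connected.
\end{thm}

Here $\cl_\W(K)\leq n$ means that there are cofiber sequences
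$A_i\to K_i\to K_{i+1}$, $0\leq i<n$, in which each $A_i$ is a wedge of
spheres, $K_0\simeq*$ and $K_n\simeq K$.

That $B\ZZ/p$ satisfies (1) is a piece of algebra due to Carlsson, Miller
and Lannes--Zarati \cite[Lem.~2.6.5, Thm.~3.1.1]{Schwartz}. So, just as in
\cite{Strom11}, the theorem has the following consequence.

\begin{cor}[Miller, Strom]
The space $\map_*(B\ZZ/p,K)$ is weakly contractible if $K$ is
finite-dimensional or $\cl_\W(K)<\infty$.
\end{cor}

The proofs to compare with are those of \cite{Strom11}, which rests on
\cite{Strom03}, and of its streamlined successor \cite{Strom12}. The main
savings are in the passage from (3) to (7).
\begin{itemize}
\item Those proofs reach infinite wedges of spheres by way of finite-type
wedges, finite complexes, phantom maps and the Mittag-Leffler condition.
We treat all wedges at once, by observing that a power of $\om S^n$ is
mod $p$ equivalent to a \emph{weak} power on a larger index set. Conditions
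(4), (5) and (6) then need no separate arguments.
\item They desuspend using the $n$-ad connectivity theorem or Hopkins'
tower, and induct on cone length using Ganea's formula and the James
splitting. We carry out both steps with a single fiber sequence, that of
a fold map. Its only companion is the Bousfield--Kan completion theory,
which is needed for spheres anyway.
\end{itemize}
In addition, (2) comes from (1) in a paragraph, with no analog of $T$. For
(3) we use the resolution that defines the $p$-completion, so the
existence theorem for Massey--Peterson towers is not required. Spectral
sequences appear only inside the textbook results listed in
Section~\ref{sec:prelim}.

Several ideas are borrowed. The plan of combining desuspension with an
induction on cone length is Strom's \cite{Strom03}, as is the covering
argument of Section~\ref{sec:pi1}. Section~\ref{sec:12} uses
Brown--Gitler modules in the manner of \cite{Miller,LZ}.
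Section~\ref{sec:23} is a self-contained version of a standard calculation
\cite{BC,BK72}, applied as in \cite{Miller}.
Proposition~\ref{prop:desusp} is a form of the desuspension theorem of
Barratt and Hopkins \cite{Hopkins}. Its proof compares two completions that
are known to agree \cite[9.9]{Bousfield}, though we need only the obvious
map between them. The algebra in Lemma~\ref{lem:weak} is the familiar
construction of a $p$-basic subgroup.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ and $H$ are as in Theorem~\ref{thm:main}; in particular
$X$ is connected. Spaces are pointed, and we move freely between CW
complexes and simplicial sets. Unmarked cohomology has coefficients in
$\FF_p$, and $\copies{j}Y$ is the wedge of $j$ copies of $Y$.

\subsection{Null Spaces}

Call $Y$ \term{null} if $\map_*(X,Y)\sim*$, that is, if $[\s^tX,Y]=*$ for
all $t\geq0$. Retracts, products, loop spaces and homotopy limits of null
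spaces are null. In a fiber sequence with null base, the fiber is null if
and only if the total space is.

\begin{lem}\label{lem:modp}
Let $f:Y\to B$ be a map of simply-connected spaces such that the kernel
and cokernel of each $\pi_k(f)$ are $\ZZ[\frac1p]$-modules. If $B$ is
null, so is $Y$.
\end{lem}

\begin{proof}
By universal coefficients, $\twdl H_*(X;\ZZ[\frac1p])=0$, and so
$K(\pi,k)$ is null for every $\ZZ[\frac1p]$-module $\pi$. The homotopy
fiber of $f$ is connected and its homotopy groups are such modules. Its
Postnikov sections are therefore null, by induction. Hence the fiber is
null, and so is $Y$.
\end{proof}

\subsection{Completions}\label{sub:BK}

For a pointed simplicial set $Y$, let $FY$, $\ZZ Y$ and $RY$ be the
degreewise free group, free abelian group and $\FF_p$-vector space on $Y$,
with the basepoint set equal to the identity. Milnor's theorem says that
$FY\sim\om\s Y$ \cite[V.6]{GJ}.

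Each $T\in\{F,\ZZ,R\}$ is a monad, and so gives a cosimplicial space
$T^{\bullet+1}Y$ with a map $Y\to T_\infty Y$ to its total space. These
cosimplicial spaces are grouplike, hence fibrant, so $T_\infty Y$ is the
homotopy limit \cite[X.4.9, XI.4.4]{BK}. We use three facts from \cite{BK}.
\begin{enumerate}
\item[(A)] If $Y$ is simply-connected, $Y\to\ZZ_\infty Y$ is a weak
equivalence \cite[V.3]{BK}.
\item[(B)] If $Y$ is simply-connected with finitely generated homotopy
groups, then $R_\infty Y$ is simply-connected and $Y\to R_\infty Y$ induces
the maps $\pi_kY\to\pi_kY\otimes\ZZ_p$, where $\ZZ_p$ denotes the $p$-adic
integers \cite[VI.5]{BK}.
\item[(C)] A fibrant pointed cosimplicial space with $\pi^s\pi_t=*$ for all
$t\geq s\geq0$ has weakly contractible total space
\cite[IX.5, X.6--7]{BK}.
\end{enumerate}
In (C), $\pi^0$ is the equalizer of the first two cofaces, and $\pi^s$ of
a cosimplicial abelian group is its $s$th cohomology group.

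\subsection{Unstable Modules and Algebras}\label{sub:alg}

Our general reference is \cite{Schwartz}. Let $\U$ be the category of
unstable modules over the mod $p$ Steenrod algebra. A module is
\term{reduced} if it contains no nonzero suspension of an unstable module.
The Brown--Gitler module $J(n)$ is finite, and $\Hom_\U(M,J(n))$ is
naturally the dual of $M^n$.

Let $\K$ be the category of augmentation ideals of connected unstable
algebras. If $M\in\U$ lies in positive degrees, the free object $UM\in\K$
on $M$ is the free nonunital graded-commutative algebra on $M$, modulo the
relations $x^p=P^{|x|/2}x$ for $x\in M$ of even degree (for $p=2$, the
relations $x^2=Sq^{|x|}x$ for all $x\in M$). Filter $UM$ by word length.
The Poincar\'e--Birkhoff--Witt theorem for abelian restricted Lie algebras
\cite[\S6]{MM} says that $\gr UM$ has the same presentation with the
right-hand sides replaced by $0$. Thus $\gr UM$ is a functor of the graded
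vector space underlying $M$.

The free object of $\K$ on a positively graded vector space $V$ is
$GV=UP$, where $P$ is the free unstable module on $V$. By forgetting
structure we regard $G$ as a comonad on $\K$. If $Y$ is connected with
cohomology of finite type, then $RY$ is a product of Eilenberg--Mac Lane
spaces with homotopy groups $\twdl H_*(Y;\FF_p)$. The Serre--Cartan
calculation of their cohomology gives, for connected $Z$,
\begin{equation}\label{eq:SC}\tag{D}
\twdl H^*(RY)\cong G\twdl H^*(Y),\qquad
[Z,RY]\cong\Hom_\K(\twdl H^*(RY),\twdl H^*(Z)).
\end{equation}
Under the first isomorphism a generator $y\in\twdl H^*(Y)$ corresponds to
its linear extension over $RY$, so cohomology carries the monad $R$ to the
comonad $G$.

\subsection{Two Classical Theorems}

\term{Puppe's theorem} \cite{Puppe} says that, for a diagram of spaces over
a fixed connected base, the homotopy fiber of the homotopy colimit is the
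homotopy colimit of the homotopy fibers.

\term{Hilton's theorem} \cite{Hilton} says that if $V=\bigvee_iS^{d_i}$
with all $d_i\geq1$, then $\om\s V$ is weakly equivalent to a weak product
of spaces $\om S^{d+1}$. There is one factor for each basic product in the
letters $i$, and $d$ is the sum of the $d_i$ over its letters. The wedge
may be infinite: an ordered system of basic products restricts to one on
each finite set of letters, and one passes to the colimit.

\section{(1) implies (2)}\label{sec:12}

A nonzero class of $H$ killed by all operations of positive degree would
span a submodule $\s^d\FF_p$ with $d\geq1$. Since $H$ is reduced there is
no such class, so $\Hom_\U(\s^n\FF_p,\s^dH)=0$ for all $n,d\geq0$. If
$I\in\U$ is finite, then filtering $I$ by degree gives a finite filtration
of $H\otimes I$ whose quotients are sums of modules $\s^dH$. Hence
\[
\Hom_\U(\s^n\FF_p,H\otimes I)=0 .
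\]
Every finite unstable module embeds in a finite sum of Brown--Gitler
modules, and the cokernel is again finite. So $\s^k\FF_p$ has a resolution
$I^*$ by such sums. By (1), $H\otimes I^*$ is an injective resolution of
$\s^kH$, and $\Hom_\U(\s^n\FF_p,-)$ kills each of its terms. Thus
$\Ext^s_\U(\s^n\FF_p,\s^kH)=0$ for all $n,k,s\geq0$.

\section{(2) implies (3)}\label{sec:23}

\begin{prop}\label{prop:sphere}
Let $Y$ be simply-connected, with finitely generated homotopy groups and
$\twdl H^*(Y)\cong UM$. If $\Ext_\U^s(M,\s^tH)=0$ for all $t\geq s\geq0$,
then $Y$ is null.
\end{prop}

For $m\geq1$, condition (2) is this hypothesis with $Y=S^{2m+1}$ and
$M=\s^{2m+1}\FF_p$, so (3) follows.

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
By (B), Lemma~\ref{lem:modp} applies to $Y\to R_\infty Y$, so it is enough
to show that $R_\infty Y$ is null. We apply (C) to
$\map_*(X,R^{\bullet+1}Y)$, whose total space is $\map_*(X,R_\infty Y)$.
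Write $D_t=\Hom_\K(-,\twdl H^*(\s^tX))$. By \eqref{eq:SC},
\[
\pi_t\map_*(X,R^{\bullet+1}Y)\cong D_t(G^{\bullet+1}UM).
\]
Since $UM$ is the coequalizer of $G^2UM\rightrightarrows GUM$, we have
$\pi^0\pi_0=D_0(UM)=\Hom_\U(M,H)=0$.

Now let $t\geq1$. Products vanish in $\twdl H^*(\s^tX)$, so $D_t$ takes
values in vector spaces, and the displayed isomorphism is additive. Choose
a free resolution of $M$ in positive degrees, and let $P_\bullet\to M$ be
the corresponding simplicial resolution. We compute the cohomology of the
first quadrant double complex $D_t(G^{i+1}UP_j)$ in two ways.

Fix $j$. As $UP_j$ has the form $GV$, the augmented simplicial object
$G^{\bullet+1}UP_j\to UP_j$ has an extra degeneracy in $\K$. The
cohomology in the $i$-direction is therefore
$D_t(UP_j)=\Hom_\U(P_j,\s^tH)$, concentrated at $i=0$. So the total
cohomology is $\Ext_\U^*(M,\s^tH)$.

Fix $i$. Recall that a quasi-isomorphism of simplicial graded vector spaces
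is a simplicial homotopy equivalence, and that any functor applied
degreewise preserves these. Thus $\gr UP_\bullet\to\gr UM$ is a
quasi-isomorphism. The filtration is finite in each internal degree, so
$UP_\bullet\to UM$ is one too. Since $D_tG^{i+1}$ is a functor of the
underlying graded vector space, the cohomology in the $j$-direction is
$D_t(G^{i+1}UM)$, concentrated at $j=0$. So the total cohomology is
$\pi^*\pi_t$.

Hence $\pi^s\pi_t\cong\Ext^s_\U(M,\s^tH)$, which vanishes for $s\leq t$.
\end{proof}

\section{(3) implies (7)}\label{sec:37}

Say that a CW complex $K$ is \term{layered}, with $n$ layers, if it has
subcomplexes
\[
*=K_0\subseteq K_1\subseteq\cdots\subseteq K_n=K
\]
such that the attaching map of each cell of $K_i$ lands in $K_{i-1}$, for
$1\leq i\leq n$. Then $K_1$ is a wedge of spheres, $K/K_1$ has $n-1$
layers, and $\copies{j}\s K$ has $n$ layers. A finite-dimensional complex
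is layered by its skeleta. By cellular approximation, a complex with
$\cl_\W(K)<\infty$ is homotopy equivalent to a layered one.

\begin{thm}\label{thm:layer}
If $(3)$ holds, every simply-connected layered complex is null.
\end{thm}

Thus (3) implies each of (4)--(7). Conversely, each of these implies (3),
since a simply-connected sphere is a retract of one of its targets.

We prepare for the proof with a fiber sequence, which will be used twice.
(For $j=1$ it amounts to Ganea's description \cite{Ganea} of $\s E$.)

\begin{lem}\label{lem:fold}
Let $A\to K\to C$ be a cofiber sequence of connected spaces, and let $E$ be
the homotopy fiber of $K\to C$. For each $j\geq1$ there is a fiber sequence
\[
\copies{j}\s E\longrightarrow C\vee\copies{j}\s A\longrightarrow C .
\]
\end{lem}

\begin{proof}
Glue $j+1$ copies of $C=K\cup CA$ along $K$, and map the result to $C$ by
folding. Once the first cone has been attached to $K$, the others are
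attached by nullhomotopic maps, so the glued space is
$C\vee\copies{j}\s A$ up to homotopy. By Puppe's theorem, the homotopy
fiber of the fold map is $E$ with $j+1$ cones attached, which is
$\copies{j}\s E$.
\end{proof}

\begin{prop}\label{prop:desusp}
If $E$ is simply-connected and $\om(\copies{j}\s E)$ is null for all
$j\geq1$, then $E$ is null.
\end{prop}

\begin{proof}
Call a connected space $Y$ \emph{good} if $\om(\copies{j}\s Y)$ is null for
all $j\geq1$. Lemma~\ref{lem:fold}, applied to $Y\to*\to\s Y$, gives fiber
sequences
\[
\copies{j}\s FY\longrightarrow\copies{j+1}\s Y\longrightarrow\s Y .
\]
Looping them shows that if $Y$ is good, then so is $FY$; and
$FY\sim\om\s Y$ is also null. Since $E$ is good, every $F^{s+1}E$ is null,
and hence so is the homotopy limit $F_\infty E$. Abelianization is a map of
monads $F\to\ZZ$, so the weak equivalence of (A) factors as
\[
E\longrightarrow F_\infty E\longrightarrow\ZZ_\infty E .
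\]
Thus $E$ is, up to weak equivalence, a retract of a null space.
\end{proof}

Next we turn to wedges of spheres. For a (simplicial) group $\Gamma$ and a
set $I$, let $\Gamma^{(I)}\subseteq\Gamma^I$ be the weak power, consisting
of the finitely supported tuples.

\begin{lem}\label{lem:weak}
Let $\Gamma$ be a simply-connected simplicial group with finitely generated
homotopy groups. If $\Gamma$ is null, so is $\Gamma^{(I)}$ for every
set~$I$.
\end{lem}

\begin{proof}
Choose elements $a_\lambda\in\ZZ^I$, indexed by a totally ordered set
$\Lambda$, whose reductions form a basis of the vector space $\FF_p^I$.
They define a homomorphism $a:\ZZ^{(\Lambda)}\to\ZZ^I$ that is an
isomorphism mod $p$. As $\ZZ^I$ is torsion-free, an element of the kernel
is divisible by every power of $p$, so $a$ is injective. By the snake
lemma, $p$ acts invertibly on the cokernel $Q$.

Realize $a$ by the map of simplicial sets
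\[
\theta:\Gamma^{(\Lambda)}\longrightarrow\Gamma^I,\qquad
\theta(g)_i=\prod_{\lambda}g_\lambda^{\,a_\lambda(i)},
\]
where the product is taken in order. Since $\pi=\pi_k\Gamma$ is finitely
generated, we have $\pi^I=\ZZ^I\otimes\pi$ and
$\pi_k(\theta)=a\otimes\pi$. The kernel $\Tor(Q,\pi)$ and the cokernel
$Q\otimes\pi$ are $\ZZ[\frac1p]$-modules. The product $\Gamma^I$ is null,
so $\Gamma^{(\Lambda)}$ is null by Lemma~\ref{lem:modp}. Finally
$|\Lambda|\geq|I|$, so $\Gamma^{(I)}$ is a retract of $\Gamma^{(\Lambda)}$.
\end{proof}

\begin{lem}\label{lem:wedge}
Let $\N\subseteq\{2,3,\dots\}$ be closed under addition, and suppose that
$S^{d+1}$ is null for all $d\in\N$. Then every wedge $V$ of spheres with
dimensions in $\N$ is null.
\end{lem}

\begin{proof}
Collecting like factors in Hilton's theorem gives
\[
\om\s V\sim\prod_{d\in\N}(FS^d)^{(I_d)}
\]
for certain sets $I_d$. The outer product may be taken to be the full one,
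because the $d$th factor is $(d-1)$-connected. Each factor is null by
Lemma~\ref{lem:weak}, so $\om\s V$ is null. This applies equally to
$\copies{j}V$, so $V$ is null by Proposition~\ref{prop:desusp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layer}]
By (3), Lemma~\ref{lem:wedge} applies to the set of all sufficiently large
even integers. So the large even spheres are null, as well as the large odd
ones. Applying the lemma again, we find $N\geq2$ such that all wedges of
spheres of dimensions at least $N$ are null.

Let $K$ have $n$ layers, and suppose first that all its cells other than
the basepoint have dimension at least $N$. We show by induction on $n$ that
$K$ is null; the case $n\leq1$ has just been done. For $n\geq2$, put
$A=K_1$ and $C=K/A$, and let $E$ be the homotopy fiber of $K\to C$. It is
simply-connected, because $C\simeq K\cup CA$ is obtained from $K$ by
attaching cells of dimension at least $3$. Since $A$ is a wedge of spheres,
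both $C$ and $C\vee\copies{j}\s A$ have $n-1$ layers, and they are null by
induction. So $\copies{j}\s E$ is null for all $j\geq1$ by
Lemma~\ref{lem:fold}, and $E$ is null by Proposition~\ref{prop:desusp}.
The fiber sequence $E\to K\to C$ now shows that $K$ is null.

If $K$ is any simply-connected layered complex, it follows that
$\copies{j}\s^rK$ is null for all $j\geq1$ when $r=N$. By
Proposition~\ref{prop:desusp}, this statement for $r+1$ implies it for $r$,
provided $r\geq0$. So it holds for $r=0$, and $K$ is null.
\end{proof}

Notice that $X$ entered this section only through Lemma~\ref{lem:modp}. So
(3)--(7) are equivalent for every CW complex $X$ with
$\twdl H_*(X;\ZZ[\frac1p])=0$, whether or not it has finite type.

\section{Targets That Are Not Simply-Connected}\label{sec:pi1}

Assume (3), and that $\pi_1(X)$ has no nontrivial perfect quotient. The
same is then true of $\pi_1(\s^tX)$ for all $t$, since this group is
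trivial for $t\geq1$. We show that every layered complex $K$ is null.

Given $f:\s^tX\to K$, let $q:L\to K$ be the connected cover of the
basepoint component that corresponds to the image of $\pi_1(f)$. The
complex $L$ is layered by
\[
*\subseteq q^{-1}(K_0)\subseteq\cdots\subseteq q^{-1}(K_n),
\]
and $f$ lifts to a map $g:\s^tX\to L$ that is onto on $\pi_1$, and hence on
$H_1(-;\ZZ)$. Now $\s L$ is simply-connected and layered, so
$\s g\simeq*$ by Theorem~\ref{thm:layer}. Therefore $H_1(L;\ZZ)=0$. This
makes $\pi_1(L)$ a perfect quotient of $\pi_1(\s^tX)$, so $L$ is
simply-connected. Theorem~\ref{thm:layer} now applies to $L$ itself and
gives $g\simeq*$, whence $f\simeq*$. This completes the proof of
Theorem~\ref{thm:main}.

\end{document}
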